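\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Minimal Connectivity Certificates against Bounded-Degree Faults:\\ A Shorter Proof and a Polynomial-Time Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-Mixed-Faulty-Degree (MFD) certificate is a subgraph that preserves connectivity under any failure of vertices and edges in which each surviving vertex loses at most $f$ edges. Parter and Tzalik (SOSA 2025) proved that every simple $n$-vertex graph has such a certificate with $O(fn\log(n/f))$ edges, which is optimal. Their proof runs a greedy algorithm, extracts a hereditary blocking set from its execution, and orients the output by divide and conquer.

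We prove the same theorem by a one-paragraph induction, with no algorithm, edge order, blocking set or orientation. The proof applies to every inclusion-minimal certificate and gives the explicit bound $(f+1)n\,(1+\lceil\log_2\frac{n}{f+1}\rceil)$. By a separate short argument based on random walks, we also obtain the optimal order of size in deterministic polynomial time.
\end{abstract}

\section{Introduction}

A connectivity certificate of a graph $G$ is a sparse subgraph that has the same connected components as $G$ after any permitted set of failures. Nagamochi and Ibaraki \cite{NI92} showed that $O(fn)$ edges suffice when at most $f$ edges, or at most $f$ vertices, may fail. Bodwin, Haeupler and Parter \cite{BHP24} allowed up to $f$ edge failures \emph{at every vertex}. Using expander decomposition and routing, they constructed certificates for this model with $fn\cdot\mathrm{poly}(\log n)$ edges. Parter and Tzalik \cite{PT25} then determined the optimal size to be $\Theta(fn\log(n/f))$. Their upper bound holds in the following model, in which vertices may fail as well.

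Let $G=(V,E)$ be a simple graph. For a subgraph $J\subseteq G$ and a set $F\subseteq V\cup E$, the graph $J-F$ is obtained by deleting the edges in $F$, the vertices in $F$, and all edges incident to those vertices.

\begin{definition}[MFD Certificates, \cite{PT25}]
A set $F\subseteq V\cup E$ is an \emph{$f$-MFD set} if every vertex $w\notin F$ is incident to at most $f$ edges of $G$ that are missing from $G-F$. A spanning subgraph $H\subseteq G$ is an \emph{$f$-MFD certificate} if, for every $f$-MFD set $F$, the components of $H-F$ and of $G-F$ have the same vertex sets.
\end{definition}

Throughout, $f$-MFD sets are defined with respect to the original graph $G$. Such a set also removes at most $f$ edges at each surviving vertex of any subgraph of $G$. We write $\log$ for $\log_2$.

\paragraph{Related Work.}
Spanners for bounded-degree edge faults were introduced in \cite{BHP24}, and Bodwin and Lopez \cite{BL26} recently proved unconditional lower bounds on their size. Chuzhoy and Parter \cite{CP26} maintain such spanners and certificates in dynamic graphs. For the optimal bound on certificates, the only earlier proof we know of is that of \cite{PT25}.

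\subsection{Our Contribution}

We give a shorter proof of the main theorem of \cite{PT25}, in the following form. Call a certificate \emph{minimal} if it ceases to be a certificate when any one of its edges is deleted. A minimal certificate exists, since $G$ is a certificate of itself.

\begin{theorem}[Main Result]\label{thm:main}
Let $n>f$ be positive integers and let $G$ be a simple $n$-vertex graph. Every minimal $f$-MFD certificate of $G$ has at most
\[
 (f+1)\,n\left(1+\left\lceil\log\frac{n}{f+1}\right\rceil\right)
\]
edges. In particular, $G$ has an $f$-MFD certificate with $O(\min\{fn\log(n/f),\,n^2\})$ edges.\footnote{For $n\ge 2f$ the explicit bound is at most $6fn\log(n/f)$, and the bound $n^2$ always holds. For $n<2f$ the asymptotic expression is read as $O(n^2)$, as is done in \cite{PT25} for $n=O(f)$. This reading is necessary: for $f=n-1$, the only certificate of $K_n$ is $K_n$.}
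\end{theorem}

The entire proof is in Section~\ref{sec:upper} and uses no outside result. For comparison, the explicit bound proved in \cite{PT25} is $10fn\log\frac{n+2f}{f}$.

Like the original proof, ours does not by itself give an efficient construction. Section~\ref{sec:poly} provides one. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Polynomial-Time Construction]\label{thm:poly}
Given a simple $n$-vertex graph and an integer $1\le f<n$, one can compute in deterministic polynomial time an $f$-MFD certificate with at most $4(f+1)n\,(1+2\lceil\log(n/f)\rceil)$ edges.
\end{theorem}

\subsection{Our Approach}

\paragraph{The Proof via Blocking Sets.}
The algorithm of \cite{PT25} scans the edges in order and keeps an edge if some fault set separates its endpoints in the graph kept so far. That fault set says nothing about later edges, so only the last edge is known to lie in a cut of the output. The analysis therefore records the order and the fault sets in a \emph{blocking set}, adapting a notion of Bodwin and Patel \cite{BP19}, and shows that this structure passes to induced subgraphs. It then splits the graph at its last edge, assigns the failed vertices to a side, and orients both sides recursively. The crossing edges are directed away from the smaller side, and a calculation with logarithms bounds the outdegrees.

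\paragraph{New: A Minimal Certificate and One Low-Degree Vertex.}
We keep one idea of \cite{PT25}: passing to the smaller side of a bounded-degree cut halves the number of vertices and costs each vertex at most $f+1$ edges. Two changes make the other steps unnecessary.

First, we take a minimal certificate $H$. It needs no proof of correctness, and each of its edges becomes a bridge of \emph{all of $H$} under some fault set. Any subgraph can thus be split at any of its edges, so there is no order or blocking set to carry through the induction.

Second, we look for just one vertex of low degree. We can then keep a single component and discard everything else, including the failed vertices. There are no two solutions to combine, and the only calculation in the induction is $ik+k=(i+1)k$.

Both devices are classical. Edge-minimal graphs are a standard tool in the study of connectivity; see Mader \cite{Mad71}. Our induction has the form of the folklore proof that a subgraph of the hypercube with minimum degree $d$ has at least $2^d$ vertices; see \cite{Gra70,CFGS88} for related bounds on matching cuts and hypercubes. The resemblance is natural. Every subgraph of a hypercube is a minimal $1$-MFD certificate of itself, because an edge becomes a bridge when all other edges in its direction fail. Hence any proof of Theorem~\ref{thm:main} must also show that these graphs have $O(n\log n)$ edges.

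\paragraph{Computational Aspects.}
The construction of \cite{BHP24} takes polynomial time, but it loses polylogarithmic factors and handles only edge faults. Parter and Tzalik asked for a polynomial-time implementation of their greedy algorithm, whose test for keeping an edge is a Min-Max $s$-$t$ cut problem. Theorem~\ref{thm:poly} achieves their size bound with a different algorithm. It never decides whether a \emph{given} edge is needed. It only finds \emph{some} unneeded edge while the graph is still dense, by comparing the random walks from the two endpoints of each edge.

\section{Upper Bound for Mixed Faults}\label{sec:upper}

Let $H$ be a minimal $f$-MFD certificate of $G$, and put $k=f+1$. For each edge $e=uv$ of $H$, the graph $H-e$ is not a certificate. So there is an $f$-MFD set $F_e$ such that deleting $e$ changes the components of $H-F_e$. That is,
\begin{equation}\label{eq:bridge}
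 u,v\notin F_e,\quad\text{and $u$ and $v$ lie in different components of } H-F_e-e.
\end{equation}

\begin{lemma}\label{lem:degree}
For every integer $i\ge0$, every subgraph $J\subseteq H$ with $1\le |V(J)|\le 2^i k$ has a vertex $w$ with $\deg_J(w)<(i+1)k$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ holds because $J$ is simple. Let $i\ge1$. If $J$ has no edges, any vertex will do. Otherwise, take any edge $e=uv$ of $J$. By \eqref{eq:bridge}, $u$ and $v$ lie in different components of $J-F_e-e$. The smaller of these two components, $C$, has at most $2^{i-1}k$ vertices, so by induction it has a vertex $w$ with $\deg_C(w)<ik$. Deleting $F_e$ and $e$ removed at most $f+1=k$ edges of $J$ at $w$, and all its other edges in $J$ belong to $C$. Hence $\deg_J(w)<ik+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $i=\lceil\log(n/k)\rceil\ge0$, so that Lemma~\ref{lem:degree} applies to every nonempty subgraph of $H$. Delete the vertices of $H$ one at a time, always choosing one of minimum degree in the remaining graph. Each of the $n$ deletions removes fewer than $(i+1)k$ edges, so $|E(H)|\le (i+1)kn$.
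\end{proof}

\paragraph{A Remark on Multigraphs.}
Simplicity was used only in the base case. For a loopless multigraph, with the edges lost at a vertex counted with multiplicity, start the induction from a single vertex instead. The same step shows that every nonempty subgraph of $H$ on at most $2^i$ vertices has a vertex of degree at most $ik$. Thus $|E(H)|\le(f+1)n\lceil\log n\rceil$, which recovers the $O(fn\log n)$ bound of \cite{PT25}.

\section{Polynomial-Time Construction of $f$-MFD Certificates}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Put
\[
 k=f+1,\qquad T=2\lceil\log(n/f)\rceil,\qquad d=4k(T+1).
\]
Let $J$ be a nonempty subgraph of $G$ with minimum degree at least $d$. Write $p_v^t$ for the distribution of the simple random walk on $J$ after $t$ steps from $v$. The total variation distance between two distributions is $\TV(p,q)=\max_A|p(A)-q(A)|=\frac12\|p-q\|_1$.

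\begin{definition}[Mixing Edge]
An edge of $J$ is \emph{mixing} if its endpoints can be named $u,v$ so that $\TV(p_u^t,p_v^{t+1})\le\frac12$ for some $t\in\{1,\dots,T\}$.
\end{definition}

The \emph{$d$-core} of a graph is what remains after repeatedly deleting vertices of degree less than $d$.

\begin{algorithm}[H]
\caption{$\mathsf{PruneMFDCertificate}(G,f)$}\label{alg:prune}
\begin{algorithmic}[1]
\State $H\gets G$
\While{the $d$-core $J$ of $H$ is nonempty}
  \State Find a mixing edge $e$ of $J$ and set $H\gets H-e$.
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

We first show that line 3 can always be carried out. This is the entropy argument of Avez, in the quantitative form used by Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY15}, and we include its proof. Let $\Ent(p)=-\sum_x p(x)\ln p(x)$ and $D(p\|q)=\sum_x p(x)\ln\frac{p(x)}{q(x)}$, with both sums taken over the support of $p$. We use two textbook facts \cite{CT06}. A distribution on at most $n$ points has $\Ent(p)\le\ln n$, and Pinsker's inequality states that $\TV(p,q)\le\sqrt{D(p\|q)/2}$.

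\begin{lemma}\label{lem:exists}
$J$ has a mixing edge.
\end{lemma}

\begin{proof}
Choose an ordered pair $(u,v)$ of adjacent vertices of $J$ uniformly at random. The two vertices have the same distribution, so we may set $h_t=\E\Ent(p_u^t)=\E\Ent(p_v^t)$. Given $v$, the vertex $u$ is a uniformly random neighbor of $v$. Hence $\E[p_u^t\mid v]=p_v^{t+1}$, and in particular the support of $p_u^t$ lies in that of $p_v^{t+1}$. Conditioning on $v$ in the second term below gives
\[
 \E\, D(p_u^t\,\|\,p_v^{t+1})
 =-h_t-\E\sum_x p_u^t(x)\ln p_v^{t+1}(x)
 =h_{t+1}-h_t .
\]
Since $J$ is simple, $p_v^1$ is uniform on at least $d$ vertices, so $h_1\ge\ln d\ge\ln f$. The sum of the displayed quantities over $t=1,\dots,T$ is therefore $h_{T+1}-h_1\le\ln(n/f)\le T/2$. Thus $D(p_u^t\|p_v^{t+1})\le\frac12$ for some such $t$ and some adjacent pair $(u,v)$. By Pinsker's inequality, $uv$ is mixing.
\end{proof}

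Next we show that a mixing edge is safe to delete.

\begin{lemma}\label{lem:safe}
Let $e=uv$ be a mixing edge of $J$, and let $F$ be an $f$-MFD set with $u,v\notin F$. Then $u$ and $v$ are connected in $J-F-e$.
\end{lemma}

\begin{proof}
Name the endpoints and choose $t\le T$ so that $\TV(p_u^t,p_v^{t+1})\le\frac12$. Put $J'=J-F-e$. From any vertex of $J'$, the next step of the walk on $J$ uses an edge outside $J'$ with probability at most $k/d$. By a union bound over the first such step, an $s$-step walk from a vertex of $J'$ stays in its component of $J'$ with probability at least $1-sk/d$. Let $A$ be the vertex set of the component of $u$ in $J'$. If $v\notin A$, then
\[
 p_u^t(A)\ge1-\frac{Tk}{d}>\frac34
 \qquad\text{and}\qquad
 p_v^{t+1}(A)\le\frac{(T+1)k}{d}=\frac14,
\]
contrary to the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:exists}, each iteration of Algorithm~\ref{alg:prune} deletes an edge, so there are at most $\binom n2$ iterations. At the end the $d$-core of $H$ is empty, and hence $|E(H)|\le dn$, which is the claimed bound.

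For correctness, consider an iteration that deletes $e$, and any $f$-MFD set $F$. If $e$ belongs to $H-F$, then its endpoints are connected in $J-F-e\subseteq H-F-e$ by Lemma~\ref{lem:safe}. The deletion therefore never changes the components of $H-F$, and $H$ remains a certificate.

Each iteration computes the $d$-core and the first $T+1=O(\log n)$ powers of its transition matrix $P$, and compares their rows. The matrix $n!\cdot P$ has integer entries, so all of this can be done exactly, with integers of $O(n\log^2 n)$ bits, in polynomial time.
\end{proof}

\paragraph{Open Ends.}
We have not tried to optimize the running time of Algorithm~\ref{alg:prune}, and it would be interesting to reach the same size in near-linear time. Our results also leave open the question of \cite{PT25} of whether the factor $\log(n/f)$ is necessary when only vertices fail.

\end{document}
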